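\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{subsection}
\newtheorem{mainthm}{Theorem}
\newtheorem{lem}{Lemma}[subsection]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[lem]{Definition}
\newtheorem*{rem}{Remark}
\newtheorem*{ques}{Questions}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\FF}{\mathbb F}
\newcommand{\PP}{\mathcal P}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[The isotopy problem for K3 and abelian surfaces]
{The symplectic isotopy problem\\ for polarized K3 and abelian surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It is shown that on every polarized K3 surface $(X,H)$, and for every $k$
divisible by $8$, the class $kH$ contains infinitely many connected symplectic
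surfaces whose complements have pairwise non-isomorphic fundamental groups. On a
linear symplectic $4$-torus, every class of positive square and positive area has
a multiple containing infinitely many isotopy classes. Similar examples are given
on a bielliptic surface. Thus isotopy uniqueness for symplectic hyperplane
sections fails already when the first Chern class vanishes.
\end{abstract}
\maketitle
\setcounter{section}{-1}

\section{Introduction}

Let $X$ be a projective surface, $H$ an ample class, and $\omega$ a K\"ahler form
representing $H$. The smooth complex curves in the class $kH$ are symplectic, and
one may ask whether they account for everything:

\smallskip
{\it Is every connected symplectic surface in the class $kH$ isotopic to a
complex curve? If not, is the number of isotopy classes at least finite?}
\smallskip

For $X=\mathbb{CP}^2$ this is the classical symplectic isotopy problem. A positive
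answer was given by Shevchishin \cite{Sh} for $k\le 6$, by Siebert and Tian
\cite{ST} for $k\le17$, and recently in all degrees \cite{Nod}. Conjecture~1 of
\cite{Sh} predicts uniqueness up to isotopy whenever the first Chern class is
positive on the surface. In this paper we treat the borderline case $c_1=0$ and
show that both questions have a negative answer there. The main result is

\begin{mainthm}\label{K3}
Let $X$ be any projective K3 surface, $H$ a primitive ample class, and $\omega$ a
K\"ahler form in the class $H$. For every positive integer $k$ divisible by $8$
there are infinitely many connected imbedded symplectic surfaces $\Sigma\subset X$
in the class $kH$ such that the groups $\pi_1(X\setminus\Sigma)$ are pairwise
non-isomorphic.
\end{mainthm}

The smooth complex curves in a given class form finitely many connected families.
So all but finitely many of these surfaces are not isotopic to complex curves, even
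topologically. There is no restriction on the degree $H^2$: the theorem applies,
for instance, to every smooth quartic in $\mathbb{CP}^3$. It should be compared
with the theorem of Auroux \cite{Au}, by which the surfaces in the class $kH$
obtained from Donaldson's construction \cite{Do} are all isotopic for $k\gg0$.

\subsection{Overview of the results and the method}
For tori we do not need the class to be proportional to $[\omega]$.

\begin{mainthm}\label{torus}
Let $\omega$ be any linear symplectic form on $T^4$, and let $A\in H_2(T^4,\ZZ)$
satisfy $A^2>0$ and $\omega(A)>0$. Then there is $k_0\ge1$ such that, for every
positive multiple $k$ of $k_0$, the class $kA$ contains infinitely many connected
imbedded symplectic surfaces $\Sigma$ with pairwise non-homeomorphic pairs
$(T^4,\Sigma)$.
\end{mainthm}

This includes every polarization of every abelian surface. The phenomenon also
occurs when $b^+=1$.

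\begin{mainthm}\label{biell}
There is a bielliptic surface $Y$ with a K\"ahler form $\omega$, and an integral
homology class dual to $2[\omega]$, which contains infinitely many connected
imbedded symplectic surfaces $\Sigma$ with pairwise non-homeomorphic pairs
$(Y,\Sigma)$. The same class contains a connected symplectic surface for which
$\pi_1(\Sigma)\to\pi_1(Y)$ is not surjective.
\end{mainthm}

Infinite families of non-isotopic symplectic surfaces were first found by Fintushel
and Stern \cite{FS}, who braided parallel tori. Further examples of square zero are
due to Smith \cite{Sm}, Etg\"u and Park \cite{EP}, and Vidussi \cite{Vi}. The
closest earlier result is that of Park, Poddar and Vidussi \cite{PPV}, who obtained
surfaces of higher genus in simply connected manifolds. As far as we know, the class
of the surfaces is not a multiple of $[\omega]$ in any of these examples. This
requirement is a serious constraint. It makes $\omega$ exact on the complement,
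which therefore contains no closed symplectic surface, in particular no parallel
tori.

Our starting point is a {\sl disconnected} symplectic surface $A_0\sqcup A_1$ in
the class $k[\omega]$. The Hodge index theorem excludes this for complex curves,
but symplectic examples in $T^4$ were found by Auroux, see \cite{Gi}. We arrange
that each $A_i$ is null-homologous modulo $2$ in a neighborhood disjoint from that
of the other component. The group of the complement then maps to the infinite
dihedral group $\ZZ/2*\ZZ/2$. Next we join the two components by $p$ half twists
along a Lagrangian annulus. For an odd prime $p$ the result is connected, and the
dihedral quotient of order $2p$ survives. A fixed connected surface has such
quotients for only finitely many $p$, so infinitely many different surfaces arise.
This is carried out in Section~1. The twisting is the braiding construction of
Auroux, Donaldson and Katzarkov \cite{ADK}, who also used torsion in branched covers
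to detect it, and the dihedral quotients are the colorings of Fox \cite{Fox}.

In Section~2 the surfaces $A_i$ are assembled from linear tori. The K3 case is
treated in Section~3. There we write the polarization, of arbitrary degree, as the
sum of a nef class on a Kummer surface and the class of the real part of the
holomorphic $2$-form. The first summand is represented by a complex curve, and the
second by linear tori disjoint from it. The use of such tori in a Kummer surface
goes back to Gompf and Mrowka \cite{GM}.

The results show that the hypothesis $c_1>0$ in the conjecture of \cite{Sh} cannot
be weakened to $c_1\ge0$, even for hyperplane sections of simply connected
surfaces. We make no claim about the conjecture itself.

Throughout, surfaces are closed and imbedded unless stated otherwise, symplectic
surfaces are oriented by $\omega$, and $H_2$ is identified with $H^2$ by Poincar\'e
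duality. We use the standard fact that a positive transversal intersection of two
symplectic surfaces can be smoothed symplectically in an arbitrarily small ball.
One makes the branches orthogonal, as in \cite[Lemma 2.3]{Go}, and replaces $zw=0$
by $zw=\eps$.

\section{Braiding and dihedral quotients}

\subsection{Dihedral primes of a surface}
Write
$$D_\infty=\ZZ\rtimes\{\pm1\}=\langle r_0,r_1\mid r_0^2=r_1^2=1\rangle,
\qquad D_p=\FF_p\rtimes\{\pm1\}.$$
The elements of sign $-1$ are called reflections. In $D_\infty$ they form two
conjugacy classes, represented by $r_0$ and $r_1$.

\begin{defi}
Let $\Sigma$ be a connected oriented surface in a closed connected oriented
$4$-manifold $X$. Denote by $\PP(\Sigma)$ the set of odd primes $p$ for which there
is a surjection $\pi_1(X\setminus\Sigma)\to D_p$ taking the meridians of $\Sigma$
to reflections.
\end{defi}

The condition on meridians means that the sign character does not factor through
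$\pi_1(X)$. Hence $\PP(\Sigma)$ depends only on the homeomorphism type of
$(X,\Sigma)$. If $X$ is simply connected the condition is automatic, and
$\PP(\Sigma)$ depends only on the group $\pi_1(X\setminus\Sigma)$.

\begin{lem}\label{finite}
Assume that the preimage of $\Sigma$ in every connected double cover of $X$ is
connected. Then $\PP(\Sigma)$ is finite. The assumption holds if $X$ is simply
connected, and also if $X=T^4$ and $[\Sigma]^2\ne0$.
\end{lem}

\begin{proof}
Put $G=\pi_1(X\setminus\Sigma)$ and suppose that $\PP(\Sigma)$ is infinite. Since
$G$ is finitely generated, the same sign character $\epsilon:G\to\{\pm1\}$ occurs
for infinitely many $p$. A surjection onto $D_p$ is an affine action on $\FF_p$
without a fixed point, so it gives a non-zero class in $H^1(G,\FF_p^\epsilon)$.
Since $H_0(G,\ZZ^\epsilon)=\ZZ/2$ and $p$ is odd,
$$H^1(G,\FF_p^\epsilon)=\operatorname{Hom}\bigl(H_1(G,\ZZ^\epsilon),\FF_p\bigr).$$
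Thus the finitely generated group $H_1(G,\ZZ^\epsilon)$ has positive rank, and
$H^1(G,\QQ^\epsilon)\neq0$. Clearing denominators in a non-trivial cocycle, we
obtain a homomorphism $G\to\ZZ\rtimes\{\pm1\}$ with sign $\epsilon$ and with no
fixed point in $\QQ$. Its image is infinite and contains a reflection, so it is
again an infinite dihedral group. Consequently there are a surjection
$\rho:G\to D_\infty$ and a meridian $\mu$ such that, after renaming the generators,
$\rho(\mu)=r_0$.

Define $\chi:D_\infty\to\ZZ/2$ by $\chi(r_0)=0$ and $\chi(r_1)=1$. The character
$\chi\rho$ is non-trivial and kills the meridians, so it defines a connected double
cover $X'\to X$. Let $\Sigma'$ be the preimage of $\Sigma$, and choose $g\in G$ with
$\rho(g)=r_1$. Both $\mu$ and $g\mu g^{-1}$ are meridians of the connected surface
$\Sigma'$, so they are conjugate in $\pi_1(X'\setminus\Sigma')=\ker\chi\rho$. But
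their images $r_0$ and $r_1r_0r_1$ are not conjugate in
$\ker\chi=\langle r_0\rangle*\langle r_1r_0r_1\rangle$. This is a contradiction.

It remains to check the assumption for $T^4$. A connected double cover is a torus
whose deck transformation is a translation. If the preimage of $\Sigma$ had two
components, they would be disjoint and homologous, hence of square zero. But each
of them has the same normal bundle as $\Sigma$.
\end{proof}

\subsection{Braiding boxes}
Let $A_0$ and $A_1$ be disjoint connected symplectic surfaces in a closed connected
symplectic $4$-manifold $(X,\omega)$.

\begin{defi}
A {\sl box} for $A_0,A_1$ is an imbedded $W=S^1\times[-1,1]\times D^2\subset X$,
with coordinates $(\theta,t,\zeta)$, such that
$$W\cap A_i=S^1\times[-1,1]\times\{\zeta_i\},\qquad
\iota_{\partial_\theta}\omega=c\,dt,$$
where $\zeta_0,\zeta_1$ are interior points of $D^2$ and $c>0$ is a constant.
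\end{defi}

\begin{lem}\label{box}
Suppose that near an annulus $R\subset X$ there are coordinates
$(\theta,y)\in S^1\times\RR^3$ with the following properties:
\begin{itemize}
\item $\omega$ has constant coefficients;
\item $R=S^1\times I$, where $I$ is a straight segment on which
$\alpha=\iota_{\partial_\theta}\omega$ vanishes;
\item near $R$ the surface $A_i$ coincides with $S^1\times l_i$, where $l_0$ and
$l_1$ are straight lines through the two ends of $I$.
\end{itemize}
Then every neighborhood of $R$ contains a box.
\end{lem}

\begin{proof}
The form $\alpha$ is the differential of an affine function $a$ on $\RR^3$ which
vanishes on $I$. Since $A_i$ is symplectic, $\alpha$ is non-zero on $l_i$. So for
$|s|\le c$, with $c$ small, the plane $\{a=s\}$ meets each $l_i$ in one point close
to $I$. Choose a smooth family of thin discs in these planes around the segments
joining the two points. Trivialize this family so that the two points become
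constant, and put $t=a/c$.
\end{proof}

Given disjoint boxes $W_1,\dots,W_r$ with $r\ge1$, and an integer $n$, define
$\Sigma_n$ as follows. In each box replace $A_0\cup A_1$ by $S^1\times\beta_n$, where
$\beta_n\subset[-1,1]\times D^2$ is a two-strand braid with $n$ half twists which is
vertical near $t=\pm1$. The tangent plane of a strand is spanned by
$\partial_\theta$ and $\partial_t+\dot\zeta$, and
$$\omega(\partial_\theta,\partial_t+\dot\zeta)=c>0.$$
Thus $\Sigma_n$ is symplectic for the same form $\omega$, whatever $n$ is. In each
box the cycle has been changed by the product of $S^1$ with a $1$-cycle in a ball.
Hence $[\Sigma_n]=[A_0]+[A_1]$.

\subsection{The criterion}
\begin{defi}
The surfaces $A_0,A_1$ are {\sl evenly separated} if they lie in the interiors of
disjoint compact codimension zero submanifolds $U_0,U_1\subset X$ such that
$[A_i]=0$ in $H_2(U_i,\ZZ/2)$.
\end{defi}

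\begin{prop}\label{crit}
Assume that $A_0,A_1$ are evenly separated and that $A_0\setminus\bigcup_jW_j$ is
connected. Then $\Sigma_n$ is connected for odd $n$, and $p\in\PP(\Sigma_p)$ for all
but finitely many odd primes $p$.

If, in addition, the surfaces $\Sigma_p$ satisfy the assumption of
Lemma~\ref{finite}, then infinitely many different sets occur among the
$\PP(\Sigma_p)$.
\end{prop}

\begin{proof}
For odd $n$ each strand joins a boundary circle of $A_0\setminus\bigcup W_j$ to a
boundary circle of $A_1\setminus\bigcup W_j$. So every component of the latter is
attached to the former, and $\Sigma_n$ is connected.

Consider the exact sequence with coefficients $\ZZ/2$
$$H^1(U_i\setminus A_i,\partial U_i)\longrightarrow H^2(U_i,U_i\setminus A_i)
\longrightarrow H^2(U_i,\partial U_i).$$
The Thom class of $A_i$ is mapped to the dual of $[A_i]$, which is zero. So it comes
from a class in the first group, and this class is non-zero on the meridian.
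Represent it by a map $U_i\setminus A_i\to\mathbb{RP}^\infty$ taking $\partial U_i$
to the base point. The two maps, extended by a constant, give a map from
$X\setminus(A_0\cup A_1)$ to $\mathbb{RP}^\infty\vee\mathbb{RP}^\infty$. We obtain
$$\rho:\pi_1\bigl(X\setminus(A_0\cup A_1)\bigr)\longrightarrow D_\infty,$$
which takes the meridians of $A_i$ to conjugates of $r_i$.

Fix a box $W$ and a base point on its lateral boundary. The group of
$\partial W\setminus(A_0\cup A_1)$ is generated by the central loop $\theta$, the two
standard meridians $\mu_0,\mu_1$ at the bottom, and the corresponding meridians
$\mu_0',\mu_1'$ at the top. Put
$$a=\rho(\mu_0)=\rho(\mu_0'),\qquad b=\rho(\mu_1)=\rho(\mu_1').$$
These reflections are not conjugate. Hence $ab$ is a non-trivial translation, and
$\rho(\theta)$, which commutes with both of them, is trivial.

The group of $W\setminus\Sigma_n$ is the product of $\langle\theta\rangle$ with the
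free group on $\mu_0,\mu_1$. In it, $(\mu_0',\mu_1')$ is obtained from
$(\mu_0,\mu_1)$ by $n$ applications of the Artin move $(x,y)\mapsto(xyx^{-1},x)$.
Set $s_j=(ba)^ja$, so that $(s_0,s_1)=(a,b)$. The move takes $(s_j,s_{j+1})$ to
$(s_{j-1},s_j)$. Therefore $n$ moves take
\begin{equation}\label{artin}
(a,b)\longmapsto\bigl((ab)^na,\ (ab)^nb\bigr).
\end{equation}
Now let $n=p$ and pass to the quotient $D_p$, in which $(ab)^p=1$. By \eqref{artin},
the homomorphism $\theta\mapsto1$, $\mu_0\mapsto a$, $\mu_1\mapsto b$ on the group of
$W\setminus\Sigma_p$ agrees with $\rho$ on the boundary of the box. Applying the van
Kampen theorem to one box after another, we obtain a homomorphism
$\pi_1(X\setminus\Sigma_p)\to D_p$ which takes meridians to reflections. It is
surjective if $ab\neq1$ in $D_p$, and this excludes only finitely many $p$.

For the last claim, each set $\PP(\Sigma_p)$ is finite, while their union is
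infinite.
\end{proof}

\section{Tori and a bielliptic surface}

\subsection{Splitting a class into four linear tori}
Let $V=H_1(T^4,\RR)$, so that $H_2(T^4,\RR)=\Lambda^2V$. The intersection form is the
wedge product and has signature $(3,3)$. We write $e_{ij}=e_i\wedge e_j$.

\begin{lem}\label{basis}
Let $\omega$ and $A$ be as in Theorem~\ref{torus}. There is a positively oriented
rational basis $e_1,\dots,e_4$ of $V$ such that
\begin{equation}\label{four}
A=(e_{12}+e_{34})+(e_{14}+e_{23}),
\end{equation}
and $\omega$ is positive on each of the four summands.
\end{lem}

\begin{proof}
The right hand side of \eqref{four} has square
$4\,e_1\wedge e_2\wedge e_3\wedge e_4$. All non-degenerate rational bivectors are
equivalent under $GL_4(\QQ)$. So a rational basis satisfying \eqref{four} exists, and
it is positively oriented because $A^2>0$. Each summand has positive intersection
with $A$.

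Write $[\omega]=\lambda A+v$ with $v\perp A$. Then $\lambda>0$. The stabilizer of $A$
in $GL(V)$ is $Sp(4,\RR)$, and it acts on $A^\perp$ as $SO_0(2,3)$. This group is
transitive on the non-zero vectors of any given square. The hyperbolic plane
$\langle e_{13},e_{24}\rangle\subset A^\perp$ contains non-zero vectors of every
square. Hence, after moving the basis by an element of $Sp(4,\RR)$, we have
$v\in\langle e_{13},e_{24}\rangle$. Then $v$ is orthogonal to the four summands, so
$\omega$ is positive on them. Positivity is an open condition and $Sp(4,\QQ)$ is
dense in $Sp(4,\RR)$, so the basis can be taken rational.
\end{proof}

\subsection{Proof of Theorem \ref{torus}}
Take a basis as in Lemma~\ref{basis}. By a torus of type $ij$ we mean a translate of
the closed subtorus tangent to $e_i$ and $e_j$, oriented by $e_{ij}$. The tori of
types $12$, $34$, $14$ and $23$ are symplectic. Those of types $12$ and $34$ intersect
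transversally and positively, and so do those of types $14$ and $23$. Choose $k_0$ so
that each of the four classes $k_0e_{ij}$ is an even multiple of the class of a
torus of type $ij$, and let $k$ be a multiple of $k_0$.

Let $S^1\subset T^4$ be the circle subgroup tangent to $e_1$, and put $M=T^4/S^1$. The
form $\alpha=\iota_{e_1}\omega$ descends to $M$, and it is positive on $e_2$ and $e_4$.
Fix tori $T_{34}$ and $T_{23}$ of the indicated types. Their images in $M$ are
$2$-dimensional. In the complement of these images choose a short segment $I$ whose
direction lies in $\ker\alpha$ but not in $\langle e_2,e_4\rangle$. Let $l_0$ and $l_1$
be the closed lines in $M$ through the two ends of $I$, with directions $e_2$ and
$e_4$ respectively. Denote their preimages in $T^4$ by $T_{12}$ and $T_{14}$, and the
preimage of $I$ by $R$.

The lines $l_0$ and $l_1$ lie in different cosets of the subtorus tangent to
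$\langle e_2,e_4\rangle$, so they are disjoint, and each meets $I$ only at one end. The
line $l_0$ is parallel to the image of $T_{23}$ and is not contained in it. The same
holds for $l_1$ and $T_{34}$. Consequently
$$(T_{12}\cup T_{34})\cap(T_{14}\cup T_{23})=\varnothing.$$
Let $U_0$ and $U_1$ be disjoint regular neighborhoods of these two sets.

Add to each $T_{ij}$ nearby disjoint parallel copies, until the tori of type $ij$
together represent $ke_{ij}$. Their number is then even. The copies can be chosen
disjoint from $R$: for the types $34$ and $23$ this is an open condition, and for the
other two types it holds because a generic line in $M$ misses a segment. Smoothing
all double points, we obtain connected symplectic surfaces $A_i\subset U_i$. They are
evenly separated, and $[A_0]+[A_1]=kA$.

Lemma~\ref{box} gives a box $W$ near $R$. The circle $R\cap A_0$ is essential in
$T_{12}$, so $A_0\setminus W$ is connected. The theorem follows from
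Proposition~\ref{crit} and Lemma~\ref{finite}. \qed

\subsection{Proof of Theorem \ref{biell}}
On $T^4=\RR^4/\ZZ^4$ write $dx_{ij}=dx_i\wedge dx_j$, and consider
$$\omega=dx_{12}+dx_{34}+dx_{14}+dx_{23},\qquad
\sigma(x)=(x_1+\tfrac12,\,x_4,\,-x_3,\,x_2).$$
The map $\sigma$ is a free symplectic involution. Its linear part has finite order, so
it preserves a constant complex structure compatible with $\omega$. The quotient
$Y=T^4/\sigma$ is a flat K\"ahler surface with $b_1=2$, that is, a bielliptic surface.

Fix a small $\delta>0$. Let $A_0$ be the smoothing of the four tori
$$\{x_3=\tfrac18,\ x_4=s\},\qquad \{x_1=0,\ x_2=\tfrac12+s\},\qquad s\in\{0,\delta\}.$$
Their images under $\sigma$ are $\{x_2=s,\ x_3=-\frac18\}$ and
$\{x_1=\frac12,\ x_4=\frac12+s\}$. Hence $A_0$ and $A_1=\sigma(A_0)$ are disjoint and
evenly separated, and $[A_0]+[A_1]=2[\omega]$. The image of $A_0$ in $Y$ is a connected
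symplectic surface with disconnected preimage. This proves the second claim.

The annulus $R=\{x_2=\delta,\ x_4=0,\ |x_3|\le\frac18\}$ satisfies the conditions of
Lemma~\ref{box} and is disjoint from $\sigma(R)$. Take a thin box $W$ near $R$, and
twist $\sigma$-equivariantly in $W$ and $\sigma(W)$. These boxes meet $A_0$ in essential
annuli lying on two different tori, so their complement in $A_0$ is connected. By
Proposition~\ref{crit} and Lemma~\ref{finite}, the $\sigma$-invariant surfaces
$\Sigma_p$ give infinitely many homeomorphism types of pairs $(T^4,\Sigma_p)$. The
surfaces $\Sigma_p/\sigma$ are connected, symplectic, and homologous to the image of
$A_0$. Since $Y$ has only finitely many double covers, they also give infinitely many
homeomorphism types. \qed

\section{Polarized K3 surfaces}

\subsection{A family of models for the K\"ahler form}
We use the following standard facts, see \cite{Hu}.

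\smallskip
{\sl i)} If $L$ is a nef line bundle with $L^2>0$ on a K3 surface, then
$H^1(L)=H^1(L^{-1})=0$, and $L^{\ell}$ is base point free for $\ell\ge2$. The bundle $L$
is ample if it is orthogonal to no $(-2)$-curve.

{\sl ii)} The period map is a local isomorphism, and $L$ extends over the locus of
deformations on which $c_1(L)$ remains of type $(1,1)$.

{\sl iii)} The moduli space of K3 surfaces with a primitive ample class of given
square is connected. By Moser's theorem, any two such surfaces, with K\"ahler forms
in the polarization classes, are therefore symplectomorphic.

\begin{lem}\label{model}
Let $X$ be a K3 surface with a holomorphic symplectic form $\Omega$. Let $u$ be a
rational nef class with $u^2>0$, and $\tau$ a closed semipositive $(1,1)$-form in the
class $u$. Assume that $h=[\re\Omega]+u$ is integral and primitive. Then
$\re\Omega+\tau$ is symplectic, and $(X,\re\Omega+\tau)$ is symplectomorphic to any
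primitively polarized K3 surface of degree $h^2$, with any K\"ahler form in the
polarization class.
\end{lem}

\begin{proof}
For reasons of type,
\begin{equation}\label{square}
(\re\Omega+\tau)^2=(\re\Omega)^2+\tau^2>0 .
\end{equation}
The semipositive forms in the class $u$ form a convex set. So by Moser's theorem the
symplectomorphism type does not depend on $\tau$.

Choose a base point free line bundle $L$ with $c_1(L)=nu$, $n>0$. The class
$[\im\Omega]$ lies on the quadric
$$\bigl\{y\in H^2(X,\RR):\ y\perp u,\ \ y\perp[\re\Omega],\ \ y^2=[\re\Omega]^2\bigr\}.$$
Move it along a short path $y_s$, $0\le s\le1$, in this quadric. The space
$\langle u,[\re\Omega]\rangle^\perp$ is non-degenerate, so we can choose $y_1$ to be
orthogonal to none of the countably many $(-2)$-classes in that space. By {\sl ii)}
there is a corresponding family $(X_s,\Omega_s,L_s)$ on the same smooth manifold,
with $[\Omega_s]=[\re\Omega]+iy_s$. Since $H^1(L)=0$, the sections of $L$ extend. So the
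$L_s$ are base point free, and pulling back the Fubini--Study form gives a smooth
family of semipositive forms $\tau_s$ in the class $u$. By \eqref{square}, the forms
$\re\Omega_s+\tau_s$ are symplectic, and they all lie in the class $h$.

By {\sl i)}, $L_1$ is ample. Using Yau's theorem, we may replace $\tau_1$ by the
Ricci-flat K\"ahler form $\kappa$ in the class $u$. For a suitable constant $c>0$ the
triple $(\kappa,\,c\re\Omega_1,\,c\im\Omega_1)$ is hyperk\"ahler. Hence
$\re\Omega_1+\kappa$ is a K\"ahler form for another complex structure in the twistor
family. Its class $h$ is a primitive polarization of that K3 surface. Moser's theorem
and {\sl iii)} finish the proof.
\end{proof}

\subsection{The Kummer surface}
Fix $d\ge1$ and put $m=2d-1$. On $T^4=\RR^4/\ZZ^4$ use the complex coordinates
$$z=mx_1+ix_2,\qquad w=x_3+ix_4 .$$
Let $X$ be the minimal resolution of $T^4/\pm1$. The form $-i\,dz\wedge dw$ induces a
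holomorphic symplectic form $\Omega$ on $X$. Away from the exceptional curves,
$$\eta:=\re\Omega=m\,dx_{14}+dx_{23}.$$

Label the fixed points of $-1$ by $a=(2x_1,2x_2)\in\FF_2^2$ and
$b=(2x_3,2x_4)\in\FF_2^2$. We have the following $24$ rational curves in $X$: the
exceptional curves $N_{ab}$, the four proper transforms $F_b$ of the tori
$\{w=\text{const}\}$ through fixed points, and the four proper transforms $G_a$ of the
tori $\{z=\text{const}\}$ through fixed points. Denote their union by $\Gamma$.

Let $f,g,p,q$ be the classes of the images of generic coordinate tori of types
$12$, $34$, $14$, $23$ respectively. Then $f\cdot g=p\cdot q=2$, all other products of
these four classes vanish, and they are orthogonal to the $N_{ab}$. Moreover,
\begin{equation}\label{fibres}
f=2F_b+\sum_aN_{ab},\qquad g=2G_a+\sum_bN_{ab},\qquad [\eta]=\tfrac12(p+mq).
\end{equation}
The last equality is checked by pairing with the $N_{ab}$ and the six coordinate torus
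classes, which together span $H_2(X,\QQ)$. Define
$$Z=\{(a,b):a_1b_2+a_2b_1=1\},\qquad
u=f+g-\tfrac12\sum_{(a,b)\in Z}N_{ab},\qquad h=u+[\eta].$$
The set $Z$ consists of the six pairs of distinct non-zero vectors.

\begin{lem}\label{class}
{\sl i)} The class $h$ is integral and primitive, and $h^2=2d$.

{\sl ii)} We have $4u=f+[C]$ for an effective divisor $C$ supported on $\Gamma$. The
class $u$ is nef, and $u^2=1$.
\end{lem}

\begin{proof}
We have $u^2=4-3=1$, $[\eta]^2=m$ and $u\cdot[\eta]=0$. So $h^2=2d$.

The torus $\{x_2=x_3=\frac12\}$ is invariant under $-1$ and contains the four fixed
points with $a_2b_1=1$. Remove small discs around them. The image of the remaining
part is a sphere with four holes. Each boundary circle generates the first homology
of the boundary $\mathbb{RP}^3$ of a tubular neighborhood of the corresponding
$N_{ab}$. Fill these circles by $2$-chains in the tubular neighborhoods. The
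resulting integral class has odd intersection with these four exceptional curves
and zero intersection with the others. It pairs with the coordinate torus classes
as $p/2$ does. Hence
$$\tfrac12\Bigl(p+\sum_{a_2b_1=1}N_{ab}\Bigr)\qquad\text{and, similarly,}\qquad
\tfrac12\Bigl(q+\sum_{a_1b_2=1}N_{ab}\Bigr)$$
are integral. Adding them, we see that $\frac12(p+q+\sum_ZN_{ab})$ is integral. Since
$m$ is odd, $h$ is integral. It is primitive because $h\cdot N_{ab}=1$ for $(a,b)\in Z$.

For {\sl ii)}, take
$$C=\sum_{b\neq0}\Bigl(2F_b+\sum_aN_{ab}\Bigr)+\sum_a\Bigl(2G_a+\sum_bN_{ab}\Bigr)
-2\sum_ZN_{ab}.$$
This divisor is effective, and its class is $4u-f$ by \eqref{fibres}. We have
$u\cdot f=2$ and $u\cdot N_{ab}\ge0$. Further, $u\cdot F_b$ equals $1$ for $b=0$ and $0$
otherwise, and the same holds for $u\cdot G_a$. Thus $u$ is non-negative on all
components of an effective divisor in the class $4u$, and so it is nef.
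\end{proof}

\subsection{Proof of Theorem \ref{K3}}
Let $H^2=2d$, and write $k=4\ell$ with $\ell$ even. We work on the Kummer surface $X$ of
the previous paragraph.

\smallskip
{\sl Step 1. The configuration.} Consider the images in $X$ of the tori
$$F=\{x_3=x_4=\tfrac18\},\qquad P=\{x_2=x_3=\tfrac14\},\qquad
Q=\{x_1=x_4=\tfrac14\}$$
and of the annulus
$$R=\{x_2=\tfrac14,\ \ x_4=\tfrac18,\ \ \tfrac18\le x_3\le\tfrac14\}.$$
Each of these sets is disjoint from its negative, so it imbeds in $X$, and we keep
the same notation for the image. The following facts are read off from the
coordinates.
\begin{itemize}
\item $F$ is a complex curve in the class $f$.
\item $P$ and $Q$ are $\eta$-symplectic, represent $p$ and $q$, and meet transversally
and positively in two points.
\item $P\cup Q$ is disjoint from $\Gamma\cup F$.
\item $R$ is disjoint from $\Gamma\cup Q$. It meets $F$ exactly in one of its boundary
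circles and $P$ exactly in the other.
\end{itemize}
Choose disjoint regular neighborhoods $U_0$ of $\Gamma\cup F$ and $U_1$ of $P\cup Q$.

Let $B_0$ be the divisor consisting of $\ell C$, of $F$, and of $\ell-1$ further
parallel copies of $F$. Let $B_1$ be the union of $k/2$ parallel copies of $P$,
including $P$ itself, and $km/2$ parallel copies of $Q$. All copies are taken close to
the original tori, and the additional ones are chosen disjoint from $R$. Then
$$[B_0]=ku,\qquad [B_1]=k[\eta].$$
Since $\ell$ and $k/2$ are even, $[B_i]$ vanishes in $H_2(U_i,\ZZ/2)$.

Fix a thin neighborhood of $R$ of the form $O=\{|x_2-\frac14|<\delta\}\times\Delta$,
where $\Delta$ is a disc in the $w$-plane. We require that its closure is disjoint
from $\Gamma$ and meets $B_0\cup B_1$ only in $F\cup P$.

\smallskip
{\sl Step 2. The symplectic form.} By Lemma~\ref{class}, the bundle
$L=\mathcal O(B_0)$ is the $\ell$-th power of a nef bundle of positive square. So it is
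base point free, and it has a metric with semipositive Chern form $\Theta$. By
\eqref{fibres}, it also has a section $s$ whose zero set lies in $\Gamma$. Put
$\varphi=\log|s|^2$, and normalize $dd^c$ so that $dd^c\varphi=-\Theta$ where $s\ne0$. Let
$\chi$ be a smooth convex function which is constant for $x\le-M-2$ and equals $x$ for
$x\ge-M$. Then
$$\tau=\tfrac1k\bigl(\Theta+dd^c\chi(\varphi)\bigr)
=\tfrac1k\bigl((1-\chi'(\varphi))\,\Theta+\chi''(\varphi)\,d\varphi\wedge d^c\varphi\bigr)$$
is a smooth closed semipositive $(1,1)$-form in the class $u$. For large $M$ it
vanishes on $U_1\cup O$. Put $\omega_1=\eta+\tau$. By Lemmas~\ref{model} and \ref{class},
$(X,\omega_1)$ is symplectomorphic to the polarized K3 surface of the theorem.

\smallskip
{\sl Step 3. The two surfaces.} By Bertini's theorem there is a smooth curve
$A_0\in|L|$ arbitrarily close to $B_0$. It is connected because $H^1(L^{-1})=0$. It
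lies in $U_0$ and is homologous to $B_0$ there. Since $F$ has multiplicity one in $B_0$,
the intersection $A_0\cap O$ is a graph
$$w=\tfrac{1+i}8+\phi(z),$$
where $\phi$ is holomorphic and as $C^1$-small as we wish. On $O$ introduce the new
coordinate
$$w'=x_3'+ix_4'=w-\phi(z).$$
Then $dz\wedge dw'=dz\wedge dw$. So on $O$ we have
$$\omega_1=\eta=m\,dx_1\wedge dx_4'+dx_2\wedge dx_3',\qquad
A_0=\{x_3'=x_4'=\tfrac18\}.$$

Next we adjust $P$ to these coordinates. Inside $O$ replace it by
$$\{x_2=\tfrac14,\ \ x_3=\tfrac14+\psi(x_4)\re\phi(z)\},$$
where $\psi$ is a cutoff function with small support which equals $1$ near $\frac18$
and is chosen independently of $\phi$. For small $\phi$ this is a $C^1$-small change.
So the torus remains symplectic, stays in $U_1$, and acquires no new intersections.
After this change, smooth the double points of $B_1$. We obtain a connected
$\omega_1$-symplectic surface $A_1\subset U_1$ with
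$$[A_0]+[A_1]=ku+k[\eta]=kh .$$
The annulus
$$R'=\{x_2=\tfrac14,\ \ x_4'=\tfrac18,\ \ \tfrac18\le x_3'\le\tfrac14\}$$
meets $A_0\cup A_1$ exactly in its boundary, and near $R'$ we have
$A_1=\{x_2=x_3'=\frac14\}$.

The circle $c_0=R'\cap A_0$ does not separate $A_0$. Indeed, there is a loop in $F$
which crosses $R\cap F$ once and avoids the other components of $B_0$. Near this loop
$A_0$ is a graph over $F$, so the loop lifts to $A_0$.

\smallskip
{\sl Step 4. Making $A_0$ symplectic.} Since $A_0$ is a complex curve,
$\omega_1|_{A_0}=\tau|_{A_0}$. This form is non-negative and has integral $ku^2>0$, but
it vanishes near $c_0$. We correct this by a small exact perturbation, in the manner of
\cite[Lemma 1.6]{Go}.

Choose a positive area form $\nu$ on $A_0$ which has the same integral as $\omega_1$ and
equals $dx_{12}$ near $c_0$. Let $\gamma_0$ be a $1$-form supported in $O$ and equal to
$(\frac14-x_2)\,dx_1$ near $R'$, so that $d\gamma_0=dx_{12}$ there. The form
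$$\nu-(\omega_1+d\gamma_0)|_{A_0}$$
has integral zero, and it has compact support in the connected surface
$A_0\setminus c_0$. Hence it is the differential of a $1$-form with compact support in
$A_0\setminus c_0$. Extend that $1$-form to a form $\gamma_1$ on $X$ which vanishes near
$R'$, and put
$$\omega_2=\omega_1+\eps\,d(\gamma_0+\gamma_1).$$
For small $\eps>0$ this form is symplectic and isotopic to $\omega_1$, and $A_1$ is still
symplectic. The surface $A_0$ is now symplectic too, because
$$\omega_2|_{A_0}=(1-\eps)\,\omega_1|_{A_0}+\eps\nu>0 .$$

\smallskip
{\sl Step 5. Conclusion.} Near $R'$ the form
$$\omega_2=m\,dx_1\wedge dx_4'+dx_2\wedge dx_3'+\eps\,dx_1\wedge dx_2$$
has constant coefficients in the coordinates $(x_1,x_2,x_3',x_4')$. Its contraction with
$\partial_{x_1}$ is $m\,dx_4'+\eps\,dx_2$, which vanishes on $R'$. So Lemma~\ref{box}, with
$\theta=x_1$, provides a box $W$. The surfaces $A_0$ and $A_1$ are evenly separated by
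Steps~1 and~3, and $A_0\setminus W$ is connected by Step~3.

By Proposition~\ref{crit} and Lemma~\ref{finite}, the class $kh$ contains connected
$\omega_2$-symplectic surfaces $\Sigma$ with infinitely many different sets
$\PP(\Sigma)$. Since $X$ is simply connected, different sets correspond to
non-isomorphic groups $\pi_1(X\setminus\Sigma)$. Finally, $(X,\omega_2)$ is
symplectomorphic to the given polarized K3 surface, and any such symplectomorphism
takes $h$ to $H$. \qed

\begin{rem}
The complement of a tubular neighborhood of a symplectic surface in the class
$k[\omega]$ is an exact filling of the corresponding prequantization bundle, see
\cite{Gi}. So Theorem~\ref{K3} gives exact fillings with infinitely many different
fundamental groups for a single contact manifold which has a Calabi--Yau cap. By
contrast, Li, Mak and Yasui \cite{LMY} proved that the Betti numbers of such fillings
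take only finitely many values.
\end{rem}

We close with two problems which the method does not reach. It needs an even class,
and it needs a finite cover containing two disjoint surfaces of positive square.

\begin{ques}
Is every connected symplectic surface in the primitive class $H$ of a polarized K3
surface isotopic to a complex curve? Can a class $A$ with $A^2>0$ and $c_1(A)=0$ in a
rational or ruled surface contain infinitely many isotopy classes of connected
symplectic surfaces?
\end{ques}

\end{document}
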